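\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}

\title{Sharp Tur\'an-type bounds for balanced cliques and unavoidable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A red-blue graph is {\em $\ep$-balanced} if each color appears on at least an $\ep$-fraction of the edges. M\"uyesser and Tait bounded the density at which such a graph must contain an unavoidable $t$-graph in terms of the Ramsey number $R(\ep',t)$, for $\ep'<\ep$. Their bound loses a factor $K(\ep,\ep')$, and they asked whether this factor can be removed. For all $\ep'<\ep$, we determine asymptotically the density that forces a large $\ep'$-balanced clique. For large $t$ this gives an explicit $K$, which equals $1$ when $\ep'$ is below about $\ep^2/2$. We show that no absolute constant works for all $t$, but that the factor disappears for large $t$ if Ramsey colorings may be blown up with unequal parts. We also prove their conjecture on non-monochromatic cliques.
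\end{abstract}

\section{Introduction}
Ramsey's theorem finds a large monochromatic clique in every red-blue coloring of a large complete graph. Bollob\'as asked what else can be found when neither color is rare. A graph with red and blue edges is called {\em bicolored}, and it is {\em $\ep$-balanced} if each color appears on at least an $\ep$-fraction of its edges. An {\em unavoidable $t$-graph} is a bicolored $K_{2t}$ in which one color forms either a $K_t$ or two disjoint copies of $K_t$. We write $\mathcal{I}_t$ for the family of these graphs, and we assume throughout that $t\geq 2$.

Let $R(\ep,t)$ be the least integer such that every $\ep$-balanced complete graph on at least this many vertices contains a member of $\mathcal{I}_t$. Cutler and Mont\'agh \cite{CM} proved that this number exists, and Fox and Sudakov \cite{FS} proved that $R(\ep,t)=(1/\ep)^{\Theta(t)}$. For fixed $t\geq3$, Gir\~ao and Narayanan \cite{GN} showed that $R(\ep,t)=O_t(\ep^{-t})$. They also showed that this is tight whenever $\ex(n,K_{t,t})=\Omega(n^{2-1/t})$, which is the K\H{o}v\'ari--S\'os--Tur\'an conjecture and is known for $t=3$ \cite{Brown}. For variants of the problem, see \cite{BLM,CHM,GM,KM,LMT}.

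M\"uyesser and Tait \cite{MT} considered host graphs that are not complete. Let $\ex(\ep,\mathcal{F})$ be the limit, as $n\to\infty$, of the largest density of an $\ep$-balanced $n$-vertex graph containing no member of $\mathcal{F}$ (they showed that the limit exists). Define $T(\ep,t)$ by
\[
\ex(\ep,\mathcal{I}_t)=1-\frac{1}{T(\ep,t)}.
\]
Their main theorem is the upper bound in
\begin{equation}\label{eq:MT}
R(\ep,t)-1\leq T(\ep,t)\leq K(\ep,\ep')\cdot R(\ep',t)\qquad (0<\ep'<\ep\leq 1/2),
\end{equation}
where $K(\ep,\ep')$ is an unspecified constant. The lower bound comes from blowing up an extremal Ramsey coloring. We know of no later improvement of \eqref{eq:MT}. Three questions about it are raised in \cite{MT}.
\begin{enumerate}[(Q1)]
\item Does a large $\ep$-balanced graph of density $1-1/k$ contain an $\ep'$-balanced clique on $(1-o(1))k$ vertices?
\item Can $K$ be taken independent of $\ep$ and $\ep'$?
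\item Are blow-ups of Ramsey colorings asymptotically extremal?
\end{enumerate}

Our first result gives an explicit constant in \eqref{eq:MT}. For $0<\ep'<\ep\leq1/2$, put
\[
a=1-\sqrt{1-\ep},\qquad \alpha=1-\sqrt{1-\ep'},\qquad \rho=\sqrt{\frac{1-\ep}{1-\ep'}},
\]
and define the continuous function
\begin{equation}\label{eq:kappa}
\kappa(\ep,\ep')=\begin{cases}
1 & \text{if } \alpha\leq a^2,\\
\alpha/a^2 & \text{if } a^2\leq\alpha\leq a/(2-a),\\
1/(4\rho(1-\rho)) & \text{if } \alpha\geq a/(2-a).
\end{cases}
\end{equation}
For small $\ep$ the three values are roughly $1$, $2\ep'/\ep^2$ and $1/(2(\ep-\ep'))$, with transitions near $\ep'=\ep^2/2$ and $\ep'=\ep/2$.

\begin{theorem}\label{thm:main}
Fix $0<\ep'<\ep\leq 1/2$. As $t\to\infty$,
\[
T(\ep,t)\leq(\kappa(\ep,\ep')+o(1))\,R(\ep',t).
\]
If $\alpha<a^2$, then $T(\ep,t)\leq R(\ep',t)-1$ for all sufficiently large $t$.
\end{theorem}

We deduce this from a Tur\'an theorem for balanced cliques, which is sharp for every pair $\ep'<\ep$.

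\begin{theorem}\label{thm:clique}
Fix $0<\ep'<\ep\leq1/2$, and let $\mathcal{B}_s$ be the family of $\ep'$-balanced cliques on $s$ vertices. As $s\to\infty$,
\[
\ex(\ep,\mathcal{B}_s)=1-\frac{1}{(\kappa(\ep,\ep')+o(1))s}.
\]
If $\alpha<a^2$, then $\ex(\ep,\mathcal{B}_s)=1-\frac{1}{s-1}$ for all sufficiently large $s$. Both statements also hold for the family of $\ep'$-balanced cliques on at least $s$ vertices.
\end{theorem}

Thus the answer to (Q1) is yes if and only if $\alpha\leq a^2$. When $\ep=1/2$, this condition reads $\ep'\leq\sqrt2-5/4\approx0.164$.

The answer to (Q2) is no. In fact, over a wide range of parameters, $\kappa$ is asymptotically the smallest constant for which \eqref{eq:MT} holds for all $t$.

\begin{theorem}\label{thm:best}
As $\ep\to0$, uniformly for $\ep^2/2\leq\ep'\leq\ep/2$,
\[
\sup_{t\geq2}\frac{T(\ep,t)}{R(\ep',t)}=(1+o(1))\,\kappa(\ep,\ep')=(2+o(1))\frac{\ep'}{\ep^2}.
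\]
\end{theorem}

The lower bound here comes from $t=2$. Larger values of $t$ behave differently, and for them we can sometimes take both $\ep'=\ep$ and $K$ independent of $\ep$.

\begin{theorem}\label{thm:fixedt}
Fix $t\geq3$.
\begin{enumerate}[(a)]
\item We have $T(\ep,t)=O_t(\ep^{-t})$.
\item If $R(\ep,t)=\Theta_t(\ep^{-\gamma})$ for some $\gamma$, then $T(\ep,t)=\Theta_t(R(\ep,t))$. In particular, this holds for $t=3$, and it holds for all $t\geq 3$ under the K\H{o}v\'ari--S\'os--Tur\'an conjecture.
\item Unconditionally, $\liminf_{\ep\to0}T(\ep,t)/R(\ep,t)<\infty$.
\end{enumerate}
\end{theorem}

Next we turn to (Q3). The constructions behind Theorems \ref{thm:clique} and \ref{thm:best} are blow-ups of complete graphs whose parts have different sizes. We show that this is essentially the only source of the constant in \eqref{eq:MT}. A {\em weighting} of a bicolored graph is a probability vector $w$ on its vertices. Write
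\[
r(w)=2\sum_{uv\text{ red}}w_uw_v,\qquad b(w)=2\sum_{uv\text{ blue}}w_uw_v,\qquad \|w\|^2=\sum_v w_v^2,
\]
and call $w$ {\em $\ep$-balanced} if both $r(w)$ and $b(w)$ are at least $\ep(r(w)+b(w))$. Let $R^*(\ep,t)$ be the supremum of $1/\|w\|^2$ over all $\ep$-balanced weightings of $\mathcal{I}_t$-free bicolored complete graphs. If only uniform weightings were allowed, this would be $R(\ep,t)-1$.

\begin{theorem}\label{thm:blowup}
For all $0<\ep'<\ep\leq1/2$ and all $t$,
\[
R^*(\ep,t)\leq T(\ep,t)\leq\max\left\{R^*(\ep',t),\ \frac{450^2}{(\ep-\ep')^2}\right\}.
\]
Moreover, for almost every $\ep\in(0,1/2)$ we have $T(\ep,t)=(1+o(1))R^*(\ep,t)$ as $t\to\infty$.
\end{theorem}

Since $R^*$ grows exponentially in $t$, the first term in the maximum is the larger one for large $t$, even if $\ep-\ep'=2^{-ct}$ for a small constant $c>0$.

Finally, let $\mathcal{K}_k$ be the family of non-monochromatic bicolored $k$-cliques. DeVos, McDonald and Montejano \cite{DMM} showed that $\ex(\frac12,\mathcal{K}_3)=\frac23$. M\"uyesser and Tait proved that $\ex(\frac12,\mathcal{K}_k)=1-\frac{1}{k+O(1)}$, and conjectured that the value is $1-\frac1{k-1}$ for large $k$. We prove this for every $\ep$.

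\begin{theorem}\label{thm:conj}
If $0<\ep\leq1/2$ and $k>1+(450/\ep)^2$, then $\ex(\ep,\mathcal{K}_k)=1-\frac1{k-1}$.
\end{theorem}

\subsection*{Organization}
Section \ref{sec:cliques} contains our two main lemmas and the proofs of Theorems \ref{thm:main} and \ref{thm:clique}. Theorems \ref{thm:blowup} and \ref{thm:conj} are deduced in Section \ref{sec:blowup}, and Theorems \ref{thm:best} and \ref{thm:fixedt} in Section \ref{sec:small}. Section \ref{sec:discussion} describes what remains open.

We write $A_R$ and $A_B$ for the red and blue adjacency matrices of a bicolored graph, so that $r(x)=x^TA_Rx$ and $b(x)=x^TA_Bx$. We use this notation for arbitrary vectors $x$. Let $N$ be the matrix with $N_{uv}=0$ if $uv$ is an edge and $N_{uv}=1$ otherwise, including when $u=v$, and put $q(x)=x^TNx$. Every weighting satisfies $r(x)+b(x)+q(x)=1$. If its support is a clique, then $q(x)=\|x\|^2$. By Cauchy--Schwarz, the support of a weighting $x$ has at least $1/\|x\|^2$ vertices. We write $x(S)=\sum_{v\in S}x_v$, and $e_v$ denotes a standard basis vector.

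\section{From balanced graphs to balanced cliques}\label{sec:cliques}
The proof of \eqref{eq:MT} in \cite{MT} finds a balanced clique by random sampling and deletion. We proceed in two steps instead. The first passes to a weighted clique with no loss of density.

\begin{lemma}\label{lem:sym}
Let $k\geq4$ be real, and let $G$ be an $\ep$-balanced $n$-vertex graph with more than $(1-\frac1k)\frac{n^2}{2}$ edges. Then $G$ has a weighting $w$, supported on a clique, such that
\[
\|w\|^2<\frac1k\qquad\text{and}\qquad r(w),b(w)\geq\ep-\frac{450}{\sqrt k}.
\]
\end{lemma}

The second removes the weights, and this is where $\kappa$ arises.

\begin{lemma}\label{lem:flat}
Let $0<\ep'<\ep\leq1/2$ and let $s\geq2$ be an integer. Let $w$ be a weighting of a bicolored complete graph with $r(w),b(w)\geq\ep$ and $\|w\|^2\leq1/(\kappa(\ep,\ep')s)$. Then the support of $w$ contains an $(\ep'-\frac1s)$-balanced clique on $s$ vertices.
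\end{lemma}

We record two simple facts. First, the function $y/(1-\rho+\rho y)^2$ increases on $[0,(1-\rho)/\rho]$ to the value $1/(4\rho(1-\rho))\geq1$, and decreases afterwards. Since $\rho=(1-a)/(1-\alpha)$, its value at $\alpha$ is $\alpha/a^2$, and $(1-\rho)/\rho\leq\alpha$ holds exactly when $\alpha\geq a/(2-a)$. Hence
\begin{equation}\label{eq:kappamax}
\kappa(\ep,\ep')=\max\left\{1,\ \max_{0\leq y\leq\alpha}\frac{y}{(1-\rho+\rho y)^2}\right\}.
\end{equation}
Second, weighted cliques give lower bounds.

\begin{observation}\label{obs:blowup}
Let $\mathcal{F}$ be a family of bicolored cliques. If $w$ is an $\ep$-balanced weighting of an $\mathcal{F}$-free bicolored complete graph, then $\ex(\ep,\mathcal{F})\geq1-\|w\|^2$.
\end{observation}

To see this, replace each vertex $v$ by an independent set of size $w_vn+O(1)$. A clique meets each part at most once, so the blow-up is $\mathcal{F}$-free. It has density $1-\|w\|^2+o(1)$, and it becomes $\ep$-balanced after deleting $o(n^2)$ edges.

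\begin{proof}[Proof of Theorem \ref{thm:clique}, assuming Lemmas \ref{lem:sym} and \ref{lem:flat}]
We start with the upper bounds. Given $K>\kappa(\ep,\ep')$, use continuity to choose $\ep'<\ep_1'<\ep_1<\ep$ with $\kappa(\ep_1,\ep_1')\leq K$. Let $s$ be large, and let $G$ be an $\ep$-balanced $n$-vertex graph with more than $(1-\frac1{Ks})\frac{n^2}2$ edges. Lemma \ref{lem:sym} gives a weighted clique with $\|w\|^2<1/(Ks)$ and $r(w),b(w)\geq\ep_1$. Lemma \ref{lem:flat} then gives an $(\ep_1'-\frac1s)$-balanced $K_s$, which is $\ep'$-balanced.

If $\alpha<a^2$, we may choose $\ep_1,\ep_1'$ with $\kappa(\ep_1,\ep_1')=1$. Suppose that $G$ has more than $(1-\frac1{s-1})\frac{n^2}2$ edges. Now Lemma \ref{lem:sym} gives $\|w\|^2<1/(s-1)$, so the support of $w$ is a clique on at least $s$ vertices. By Lemma \ref{lem:flat} it contains an $(\ep_1'-\frac1{s-1})$-balanced $K_{s-1}$. For large $s$, adding any other vertex of the support gives an $\ep'$-balanced $K_s$.

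For the lower bounds, we avoid all $\ep'$-balanced cliques on at least $s$ vertices. The $(s-1)$-partite Tur\'an graph with half of its edges in each color gives the lower bound $1-\frac1{s-1}$. So we may assume that $\kappa>1$, in which case the maximum in \eqref{eq:kappamax} is attained at some $y_0\in(0,\alpha]$. Put $u_0=1-\rho+\rho y_0$, so that $\kappa=y_0/u_0^2$. Since $y_0\leq\alpha$, there is $\beta\in[0,1)$ with
\[
(1-\beta)(1-y_0)^2=1-\ep',\qquad\text{and hence}\qquad(1-\beta)(1-u_0)^2=1-\ep.
\]

Fix $y\in(0,y_0)$ and a positive integer $L$. Take a complete graph on $X\sqcup Y$ with $|X|=\lfloor ys\rfloor$ and $|Y|=Ls$. Color all edges meeting $X$ red. Color each edge inside $Y$ red with probability $\beta$ and blue otherwise, independently. By Hoeffding's inequality and a union bound over $2^{Ls}$ sets, we may fix a coloring in which every $S\subseteq Y$ spans $(1-\beta)|S|^2/2+o(s^2)$ blue edges. A set of $m\geq s$ vertices has at least $(1-y)m$ vertices in $Y$. Its blue density is therefore at least $(1-\beta)(1-y)^2-o(1)>1-\ep'$, so it is not $\ep'$-balanced.

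Spread weight $u$ evenly over $X$ and weight $1-u$ evenly over $Y$. The proportion $b(w)/(r(w)+b(w))$ is continuous in $u$, and equals $(1-\beta)(1-u)^2+o(1)$ uniformly in $u$. So it equals $1-\ep$ for some $u=u_0+o(1)$. This weighting is $\ep$-balanced and has $s\|w\|^2\leq u_0^2/y+1/L+o(1)$. Apply Observation \ref{obs:blowup}, and then let $y\to y_0$ and $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=R(\ep',t)$, which tends to infinity with $t$. Every member of $\mathcal{B}_s$ contains an unavoidable $t$-graph, so $\ex(\ep,\mathcal{I}_t)\leq\ex(\ep,\mathcal{B}_s)$. Now apply Theorem \ref{thm:clique}.
\end{proof}

\subsection{Symmetrizing with two colors}
The symmetrization of Motzkin and Straus \cite{MS} moves any weighting onto a clique without increasing $q$, but it may destroy a color. F\"uredi and Maleki \cite{FM} used linear algebra to control several graphs at once, ending with a support of bounded independence number. We adapt their idea so that it also removes induced matchings of non-edges. After that, very little weight remains to be moved.

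\begin{proof}[Proof of Lemma \ref{lem:sym}]
Let $x^0$ be the uniform weighting and put $\theta=\sqrt{q(x^0)}$. Then $\theta<1/\sqrt k\leq1/2$, and $r(x^0),b(x^0)\geq\ep(1-\theta^2)$.

\medskip\noindent\textbf{Step 1: simplifying the non-edges.} The weightings $x$ satisfying
\begin{equation}\label{eq:feasible}
q(x)\leq\theta^2\qquad\text{and}\qquad|r(x)-r(x^0)|\leq5\|x\|^2
\end{equation}
form a compact set containing $x^0$. Choose $x$ in this set with $\|x\|^2$ maximum. Since $\|x\|^2\leq q(x)\leq\theta^2$ and $b=1-q-r$, we have
\begin{equation}\label{eq:step1}
r(x),b(x)\geq\ep-6\theta^2.
\end{equation}
Let $H$ be the graph on the support of $x$ whose edges are the non-edges of $G$. We claim that $H$ contains no $K_4$ and no induced matching with three edges.

Suppose it contains one of these, and let $Z$ be the span of the vectors $e_u-e_v$ over the edges $uv$ of that subgraph. In both cases $\dim Z=3$. On the vertices of the subgraph, $N$ is block diagonal with all-ones blocks, and each $z\in Z$ sums to zero on each block. So $q(z)=0$ for all $z\in Z$. Choose a nonzero $z\in Z$ with $z^TNx=z^TA_Rx=0$. After rescaling, we may assume that $z^Tx\geq0$ and that $x+z$ is a weighting. Then $q(x+z)=q(x)$. As $z$ has at most six nonzero entries,
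\[
|r(x+z)-r(x)|=|z^TA_Rz|\leq5\|z\|^2\leq5\left(\|x+z\|^2-\|x\|^2\right).
\]
Thus $x+z$ satisfies \eqref{eq:feasible} and has larger norm than $x$, a contradiction.

\medskip\noindent\textbf{Step 2: confining the non-edges to a set of small weight.} Let $D$ be the set of vertices $v$ of $H$ with $(Nx)_v>\theta$, and put $d=x(D)$. Since $\sum_vx_v(Nx)_v\leq\theta^2$, we have $d\leq\theta$. Let $U$ be the set of non-isolated vertices of $H-D$. Let $S\subseteq U$ be minimal such that every vertex of $U$ has an $H$-neighbor in $S$. By minimality, for each $v\in S$ there is $v^*\in U$ whose only $H$-neighbor in $S$ is $v$.

Suppose that $|S|\geq220=\binom{12}{3}$. As $H$ is $K_4$-free, the Erd\H{o}s--Szekeres bound gives a set $I\subseteq S$ of ten vertices which is independent in $H$. The vertices $v^*$ for $v\in I$ are distinct and lie outside $I$. Since $10=\binom53$, three of them are independent in $H$. The corresponding edges $vv^*$ form an induced matching, contradicting Step 1.

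So $|S|\leq219$. The $H$-neighborhood of each vertex of $S$ has weight at most $\theta$, and therefore
\begin{equation}\label{eq:small}
x(U\cup D)\leq220\,\theta.
\end{equation}

\medskip\noindent\textbf{Step 3: passing to a clique.} Obtain a weighting $x'$ from $x$ by setting the entries in $D$ to zero and dividing by $1-d$. Since $\theta\geq2\theta^2$,
\[
(1-d)^2q(x')\leq\sum_{v\notin D}x_v(Nx)_v\leq\theta^2-\theta d\leq\theta^2(1-d)^2,
\]
so $q(x')\leq\theta^2$. If $u$ and $v$ are distinct vertices of the support which are non-adjacent in $G$, then $q$ is affine in the direction $e_u-e_v$. We can thus move all the weight from one of them to the other without increasing $q$. Repeating this, we reach a weighting $w$ supported on a clique, with $\|w\|^2=q(w)\leq\theta^2<1/k$.

These moves only involve vertices of $U$, so $w_v\geq x_v$ for every $v\notin U\cup D$. By \eqref{eq:step1} and \eqref{eq:small},
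\[
r(w)\geq r(x)-2x(U\cup D)\geq\ep-6\theta^2-440\,\theta\geq\ep-450/\sqrt k,
\]
and the same holds for $b(w)$.
\end{proof}

\subsection{Removing the weights}
We truncate the large weights to obtain a fractional set of $s$ vertices, show that it has enough edges of each color, and then round it.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Write $\kappa=\kappa(\ep,\ep')$, and discard the vertices of weight zero. At least $s$ vertices remain, since $\|w\|^2\leq 1/s$. By continuity there is $\ell\in(0,1]$ such that the numbers
\[
p_v=\min\{1,sw_v/\ell\}
\]
sum to $s$. The main part of the proof is to show that
\begin{equation}\label{eq:frac}
r(p)\geq\ep's^2\qquad\text{and}\qquad b(p)\geq\ep's^2.
\end{equation}
By symmetry it suffices to treat red. Suppose for a contradiction that $\eta:=r(p)/s^2<\ep'$.

Partition $[0,1]$ into consecutive intervals $I_v$ of length $p_v/s$, in order of decreasing $w_v$. Let $F$ be the function equal to $sw_v/p_v=\max\{sw_v,\ell\}$ on $I_v$. Let $W$ be the function on $[0,1]^2$ equal to $(A_R)_{uv}$ on $I_u\times I_v$. Then $F$ is non-increasing, and
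\[
\int_0^1F=1,\qquad\iint W=\eta,\qquad\iint W(x,u)F(x)F(u)\,dx\,du=r(w)\geq\ep.
\]
Let $h$ be the total length of the intervals with $sw_v>\ell$. Each of them has length $1/s$, so
\begin{equation}\label{eq:F}
\int_0^hF^2\leq s\|w\|^2\leq\frac1\kappa\leq1,\qquad\text{and}\qquad F=\ell\ \text{ on }(h,1].
\end{equation}
Since $F\geq\ell$ everywhere, we have $1-\ep\geq1-r(w)\geq\ell^2(1-\eta)>\ell^2(1-\ep')$. Hence
\begin{equation}\label{eq:ell}
\ell<\rho.
\end{equation}
For $0\leq x<1$, define
\[
M(x)=\int_x^1F,\qquad m(x)=\frac{M(x)}{1-x},\qquad\sigma(x)=\frac1{1-x}\int_x^1W(x,u)\,du.
\]
Note that $m$ is non-increasing, $0<m\leq F$, and $0\leq\sigma\leq1$.

\begin{claim}\label{cl:degree}
For $0<x<h$ we have $\int_x^1W(x,u)F(u)\,du\leq M(x)\sqrt{\sigma(x)}$.
\end{claim}
\begin{proof}
As $F$ is non-increasing, the left side is at most $\int_x^{x+\lambda}F$ with $\lambda=(1-x)\sigma(x)$. It thus suffices to prove that
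\begin{equation}\label{eq:lambda}
\int_x^{x+\lambda}F\leq M(x)\sqrt{\frac{\lambda}{1-x}}\qquad\text{for }0\leq\lambda\leq1-x.
\end{equation}
By \eqref{eq:F} and two applications of Cauchy--Schwarz,
\[
\int_x^hF^2\leq1-\int_0^xF^2\leq1-\frac{(1-M(x))^2}{x}\leq\frac{M(x)^2}{1-x}.
\]
A third application gives \eqref{eq:lambda} for $\lambda\leq h-x$. On the interval $h-x\leq\lambda\leq1-x$, the left side of \eqref{eq:lambda} is affine and the right side is concave. The inequality holds at both endpoints, so it holds throughout.
\end{proof}

Next, for $0\leq x\leq 1$, define
\[
P(x)=1-2\int_0^xF(u)M(u)\sqrt{\sigma(u)}\,du,\qquad Q(x)=1-2\int_0^x(1-u)\sigma(u)\,du.
\]
If $\sigma$ were identically $1$, these would equal $M(x)^2$ and $(1-x)^2$. In particular, both are positive on $[0,1)$. Let $\zeta$ be the integral of $W$ over $(h,1]^2$. By the symmetry of $W$, Claim \ref{cl:degree} and \eqref{eq:F},
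\begin{equation}\label{eq:PQ}
1-\eta=Q(h)-\zeta\qquad\text{and}\qquad1-r(w)\geq P(h)-\ell^2\zeta.
\end{equation}

\begin{claim}\label{cl:compare}
With $y=1-\sqrt{Q(h)}$, we have $1-\sqrt{P(h)}\leq\sqrt{y/\kappa}$.
\end{claim}
\begin{proof}
For $u\leq x<1$ we have $F(u)M(u)\geq m(x)^2(1-u)$. Using also $1-\sqrt\sigma\geq(1-\sigma)/2$, we get
\begin{align*}
P(x)-M(x)^2&=2\int_0^xF(u)M(u)\big(1-\sqrt{\sigma(u)}\big)\,du\\
&\geq m(x)^2\int_0^x(1-u)(1-\sigma(u))\,du=\frac{m(x)^2}{2}\left(Q(x)-(1-x)^2\right).
\end{align*}
Since $M(x)=(1-x)m(x)$, the AM--GM inequality now gives
\[
P(x)\geq\frac{m(x)^2}2\left(Q(x)+(1-x)^2\right)\geq m(x)^2(1-x)\sqrt{Q(x)}.
\]
Therefore, at all but finitely many $x\in(0,1)$,
\[
-\big(\sqrt P\big)'=\frac{FM\sqrt\sigma}{\sqrt P}\leq F\left(\frac{(1-x)\sigma}{\sqrt Q}\right)^{1/2}=F\left(-\big(\sqrt Q\big)'\right)^{1/2}.
\]
Integrate over $(0,h)$, and apply Cauchy--Schwarz and \eqref{eq:F}.
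\end{proof}

By \eqref{eq:PQ} we have $1\geq Q(h)\geq1-\eta>1-\ep'$, so $0\leq y\leq\alpha$. Then \eqref{eq:kappamax} gives $\sqrt{y/\kappa}\leq1-\rho+\rho y$, and Claim \ref{cl:compare} yields $\sqrt{P(h)}\geq\rho(1-y)$. In other words, $P(h)\geq\rho^2Q(h)$. Combining this with \eqref{eq:ell} and \eqref{eq:PQ},
\[
1-\ep\geq P(h)-\ell^2\zeta\geq\rho^2(Q(h)-\zeta)=\rho^2(1-\eta)>\rho^2(1-\ep')=1-\ep.
\]
This contradiction proves \eqref{eq:frac}.

It remains to round $p$, for which we use pipage rounding \cite{AS}. The function $z^TA_Rz+\|z\|^2$ is convex in every direction $e_u-e_v$. If $z$ has entries in $[0,1]$ and two of them are fractional, we can therefore make one of these two integral without decreasing the function, changing the sum of the entries, or leaving the cube. Starting from $p$, we arrive at the indicator vector of an $s$-set whose number $e_R$ of red edges satisfies $2e_R+s\geq r(p)\geq\ep's^2$. This set has red density at least $\ep'-\frac1s$. In the same way, some $s$-set has blue density at least $\ep'-\frac1s$.

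Transform the first set into the second by exchanging one vertex at a time. Each exchange changes the red density by at most $2/s$, and the interval $[\ep'-\frac1s,\,1-\ep'+\frac1s]$ has length at least $2/s$. So one of the sets along the way has red density in this interval.
\end{proof}

\section{Blow-ups and non-monochromatic cliques}\label{sec:blowup}
The two theorems in this section need only Lemma \ref{lem:sym}.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
The lower bound is Observation \ref{obs:blowup}. In particular, $R^*$ is finite by \eqref{eq:MT}. Let $k$ be the maximum in the statement, and suppose that $T(\ep,t)>k$. Then there is an $\ep$-balanced $\mathcal{I}_t$-free graph with $n$ vertices and more than $(1-\frac1k)\frac{n^2}2$ edges. Lemma \ref{lem:sym} gives a weighting $w$ of one of its cliques with $r(w),b(w)\geq\ep'$ and $1/\|w\|^2>k\geq R^*(\ep',t)$. This contradicts the definition of $R^*$.

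For the last statement, fix an interval $[2c,d]\subset(0,1/2)$ and put $g_t(\ep)=\log R^*(\ep,t)$. This function is non-negative and non-increasing. Since $R-1\leq R^*\leq T$, the bounds of Fox and Sudakov together with \eqref{eq:MT} give $g_t(c)=O(t)$ and $g_t(d)=\Omega(t)$. Taking $\ep'=\ep-t^{-4}$, we see that for large $t$ and all $\ep\in[2c,d]$,
\[
0\leq\log\frac{T(\ep,t)}{R^*(\ep,t)}\leq g_t(\ep-t^{-4})-g_t(\ep).
\]
The integral of the right side over $[2c,d]$ is at most $t^{-4}g_t(c)=O(t^{-3})$, which is summable in $t$. Hence the right side tends to zero for almost every $\ep\in[2c,d]$. Countably many such intervals cover $(0,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
The Tur\'an graph gives the lower bound. Let $G$ be an $\ep$-balanced $n$-vertex graph with more than $(1-\frac1{k-1})\frac{n^2}2$ edges. Lemma \ref{lem:sym} gives a weighted clique with $\|w\|^2<1/(k-1)$ and $r(w),b(w)>0$. This clique has at least $k$ vertices and has edges of both colors, so it contains a non-monochromatic $K_k$.
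\end{proof}

\section{The dependence on $\ep$}\label{sec:small}
We now let $\ep$ tend to zero. The function $R(\ep,t)$ is non-increasing in $\ep$ and non-decreasing in $t$. So the results of \cite{GN,Brown} quoted in the introduction give
\begin{equation}\label{eq:GN}
c\,\ep^{-3}\leq R(\ep,t)\leq C_t\,\ep^{-t}\qquad\text{for }t\geq3,
\end{equation}
where $c>0$ is an absolute constant.

\subsection{The case $t=2$}
Gir\~ao and Narayanan \cite{GN} already observed that $t=2$ is exceptional for complete host graphs. We include a short argument for this case, and then treat general host graphs.

\begin{proposition}\label{prop:two}
As $\ep\to0$, we have $R(\ep,2)=(2+o(1))/\ep$ and $T(\ep,2)=(4+o(1))/\ep^2$.
\end{proposition}
\begin{proof}
Consider an $\mathcal{I}_2$-free bicolored $K_n$ with $n\geq20$. By Ramsey's theorem, we may assume it has a maximal blue clique $I$ with $|I|\geq4$. Each vertex outside $I$ sends a red edge to $I$. It then sends at most one blue edge to $I$, as otherwise some $K_4$ has exactly one red edge. Two vertices outside $I$ would thus have two common red neighbors in $I$, and these four vertices would span a member of $\mathcal{I}_2$. So at most one vertex lies outside $I$. We conclude that
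\begin{equation}\label{eq:star}
\text{in one of the two colors, all edges pass through a single vertex.}
\end{equation}
Conversely, a complete graph whose red edges form a spanning star is $\mathcal{I}_2$-free and has red density $2/n$. This gives the estimate for $R(\ep,2)$.

Give the center of this star weight $u=\ep/(2-\ep)$, and spread the remaining weight evenly. As $n\to\infty$, the proportion $r(w)/(r(w)+b(w))$ decreases to $2u/(1+u)=\ep$, and $\|w\|^2\to u^2$. By Observation \ref{obs:blowup}, $T(\ep,2)\geq(2/\ep-1)^2$ for $\ep<1/2$.

For the upper bound, let $x$ be the uniform weighting of an $\ep$-balanced $\mathcal{I}_2$-free graph. Put $q_0=q(x)$, and assume by symmetry that $r(x)\leq1/2$. We symmetrize at random. While the support of the current weighting $z$ contains distinct non-adjacent vertices $u,v$, move their combined weight to $u$ with probability $z_u/(z_u+z_v)$, and to $v$ otherwise. The process ends at a random weighting $w$ supported on a clique.

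Each step adds $\Delta(e_u-e_v)$ to $z$, where $\Delta$ has conditional mean zero. Both $q$ and $r$ are affine in this direction, so they are martingales. Hence $\E\|w\|^2=q_0$ and $\E\,r(w)=r(x)$. Moreover, a step changes $r$ by at most $2|\Delta|$, and increases the expectation of $\|z\|^2$ by $2\E\Delta^2$. Summing over the steps gives $\mathrm{Var}[r(w)]\leq2\E\|w\|^2=2q_0$.

If $\|w\|\leq1/10$, then \eqref{eq:star} applies to the support of $w$, so $r(w)\leq2\|w\|$ or $b(w)\leq2\|w\|$. In the second case $r(w)\geq3/4$. By the inequalities of Markov and Chebyshev,
\[
\ep(1-q_0)\leq\E\,r(w)\leq2\E\|w\|+\mathbb{P}\left(\|w\|>\tfrac1{10}\right)+\mathbb{P}\left(r(w)\geq\tfrac34\right)\leq2\sqrt{q_0}+100q_0+32q_0.
\]
Thus $q_0\geq(1-o(1))\ep^2/4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:best}]
We first check that $\kappa(\ep_1,\ep_1')\sim2\ep'/\ep^2$ whenever $\ep_1\sim\ep$ and $\ep_1'\sim\ep'$. In the middle case of \eqref{eq:kappa} this is immediate. In our range, the first case can only occur when $\ep'\sim\ep^2/2$, and then both sides are asymptotic to $1$. The third can only occur when $\ep'\sim\ep/2$, and then both sides are asymptotic to $1/\ep$.

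Proposition \ref{prop:two} gives $T(\ep,2)/R(\ep',2)\sim2\ep'/\ep^2$. For $t\geq3$, put
\[
s=R(\ep',t),\qquad\ep_1=\ep-450/\sqrt s,\qquad\ep_1'=\ep'+1/s.
\]
By the lower bound in \eqref{eq:GN}, we have $\ep_1\sim\ep$ and $\ep_1'\sim\ep'$ uniformly in $t$. Apply Lemma \ref{lem:sym} with $k=\kappa(\ep_1,\ep_1')s\geq s$, followed by Lemma \ref{lem:flat}. This finds an $\ep'$-balanced $K_s$ in every $\ep$-balanced $n$-vertex graph with more than $(1-\frac1k)\frac{n^2}2$ edges. Hence $T(\ep,t)/R(\ep',t)\leq\kappa(\ep_1,\ep_1')\sim2\ep'/\ep^2$.
\end{proof}

\subsection{The case $t\geq3$}
Theorem \ref{thm:fixedt} follows from a bound that uses the Ramsey function at many scales at once.

\begin{lemma}\label{lem:scales}
Let $0<\ep\leq1/2$, put $\eta_j=2^{j-6}\ep$, and let $J$ be the largest integer with $\eta_J\leq1/4$. Then
\[
T(\ep,t)\leq10^5\sum_{j=0}^J4^jR(\eta_j,t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fixedt}, assuming Lemma \ref{lem:scales}]
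If $R(\ep,t)=O_t(\ep^{-\gamma})$ with $\gamma\geq3$, then Lemma \ref{lem:scales} gives $T(\ep,t)=O_t(\ep^{-\gamma})$ by summing a geometric series. Together with \eqref{eq:GN} and the lower bound in \eqref{eq:MT}, this proves (a) and (b).

For (c) we select suitable scales, in the manner of P\'olya peaks. Put $f(i)=R(2^{-i},t)$ for $i\geq1$. Given a positive integer $L$, let $\phi(i)=6^i$ for $i\leq L$ and $\phi(i)=6^L2^{(t+1)(i-L)}$ for $i>L$. By \eqref{eq:GN}, the ratio $f(i)/\phi(i)$ tends to zero, so it attains its maximum at some $m=m(L)$. We have $f(m)\geq f(m)/\phi(m)\geq c(8/6)^L$, and so $m\to\infty$ as $L\to\infty$.

Since $6\leq\phi(i+1)/\phi(i)\leq2^{t+1}$, maximality gives $f(i)\leq6^{i-m}f(m)$ for $i\leq m$, and $f(i)\leq2^{6(t+1)}f(m)$ for $m\leq i\leq m+6$. By Lemma \ref{lem:scales},
\[
T(2^{-m},t)\leq10^5\sum_{i=2}^{m+6}4^{m+6-i}f(i)=O_t(f(m)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scales}]
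Write $R_j=R(\eta_j,t)$ and $\Sigma=\sum_{j=0}^J4^jR_j$. As $\eta_J>1/8$, we have $\Sigma\geq4^J>64/\ep^2$. Suppose that $T(\ep,t)>10^5\Sigma$. By Lemma \ref{lem:sym}, some $\mathcal{I}_t$-free bicolored complete graph has a weighting $w$ with
\[
\|w\|^2<1/\Sigma\qquad\text{and}\qquad r(w),b(w)\geq\ep/2=32\eta_0.
\]
Label its vertices $1,\dots,n$ so that $w_1\geq\dots\geq w_n$.

Every set of at least $R_J$ vertices has density less than $1/4$ in one color. The red star on eight vertices shows that $R_J\geq9$, so adding a vertex to such a set changes its densities by at most $1/5$. Hence the sparse color of each such set is the sparse color of the whole graph, say red. It follows that every set of at least $R_j$ vertices has red density less than $\eta_j$.

Put $\beta_i=4\eta_0$ if $i\geq R_0$. Otherwise put $\beta_i=8\eta_j$, where $j\leq J$ is the largest index with $i<R_j$. This sequence is non-increasing. Writing $\mathbf{1}_i$ for the indicator vector of $[i]=\{1,\dots,i\}$, we claim that
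\begin{equation}\label{eq:rect}
\mathbf{1}_i^TA_R\mathbf{1}_l\leq\beta_i\,il\qquad\text{for }1\leq i\leq l\leq n.
\end{equation}
This is trivial if $i<R_J$, as then $\beta_i>1$. Otherwise $\beta_i=4\eta_j$ for some $j$ with $i\geq R_j$. Let $Y$ be a uniformly random $i$-subset of $[l]$. The set $[i]\cup Y$ has between $i$ and $2i$ vertices, so it contains at most $4\eta_ji^2$ ordered red pairs. The expected number of red pairs in $[i]\times Y$ is $\frac il\mathbf{1}_i^TA_R\mathbf{1}_l$, and \eqref{eq:rect} follows.

Since $i\beta_i\leq\sum_{u\leq i}\beta_u$, the bound \eqref{eq:rect} shows that
\[
x^TA_Rz\leq\sum_{u,v}(\beta_u+\beta_v)x_uz_v
\]
whenever $x,z\in\{\mathbf{1}_1,\dots,\mathbf{1}_n\}$. Both sides are bilinear, and $w$ is a non-negative combination of these vectors. So $r(w)\leq2\sum_u\beta_uw_u$. Finally, $\sum_{u<R_0}\beta_u^2\leq\sum_j(8\eta_j)^2R_j=64\eta_0^2\Sigma$, and Cauchy--Schwarz gives
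\[
32\eta_0\leq r(w)\leq8\eta_0+16\eta_0\sqrt\Sigma\,\|w\|<24\eta_0,
\]
a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}
The constant $\kappa$ is optimal for finding balanced cliques. In the range of Theorem \ref{thm:best}, it is also asymptotically optimal in \eqref{eq:MT} when one constant must serve for all $t$. We have not shown that it is optimal in Theorem \ref{thm:main}, where $t\to\infty$, and it may be that $T(\ep,t)=(1+o(1))R(\ep,t)$ for fixed $\ep$. This is (Q3) for blow-ups with equal parts, and it remains open. By Theorem \ref{thm:blowup}, for almost every $\ep$ it is equivalent to $R^*(\ep,t)=(1+o(1))R(\ep,t)$, a statement about complete graphs only.

One difficulty is that such a statement would compare two Ramsey numbers whose growth rates are unknown. Let $R(t)$ be the usual diagonal Ramsey number. Take a coloring of a complete graph on a set $X$ of $R(t)-1$ vertices with no monochromatic $K_t$ and with at least half of its edges red. Join $X$ in red to a very large blue clique $Y$. In an unavoidable $t$-graph, both halves would meet $Y$, so the edges between the halves would be blue. This forces the whole graph into $Y$, which is impossible. Putting a suitable weight of at most $1/3+o(1)$ on $X$ now gives $T(\frac12,t)\geq(9-o(1))R(t)$. We do not know how to prove the same lower bound for $R(\frac12,t)$.

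It would also be interesting to remove the hypothesis in Theorem \ref{thm:fixedt}(b) for $t\geq4$, and to replace ``almost every'' by ``every'' in Theorem \ref{thm:blowup}. Finally, we made no attempt to optimize the bound on $k$ in Theorem \ref{thm:conj}. For $\ep=1/2$ the conclusion fails when $k\in\{3,4\}$ \cite{DMM,MT}, and we do not know the smallest $k$ from which it holds.

\begin{thebibliography}{99}
\bibitem{AS} A. A. Ageev and M. I. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. {\em J. Comb. Optim.}, 8:307--328, 2004.

\bibitem{BLM} M. Bowen, A. Lamaison, and A. M\"uyesser. Finding unavoidable colorful patterns in multicolored graphs. {\em Electron. J. Combin.}, 27(4), 2020.

\bibitem{Brown} W. G. Brown. On graphs that do not contain a Thomsen graph. {\em Canad. Math. Bull.}, 9:281--285, 1966.

\bibitem{CHM} Y. Caro, A. Hansberg, and A. Montejano. Unavoidable chromatic patterns in 2-colorings of the complete graph. {\em J. Graph Theory}, 97(1):123--147, 2021.

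\bibitem{CM} J. Cutler and B. Mont\'agh. Unavoidable subgraphs of colored graphs. {\em Discrete Math.}, 308(19):4396--4413, 2008.

\bibitem{DMM} M. DeVos, J. McDonald, and A. Montejano. Non-monochromatic triangles in a 2-edge-coloured graph. {\em Electron. J. Combin.}, 26:P3.8, 2019.

\bibitem{FS} J. Fox and B. Sudakov. Unavoidable patterns. {\em J. Combin. Theory Ser. A}, 115:1561--1569, 2008.

\bibitem{FM} Z. F\"uredi and Z. Maleki. The minimum number of triangular edges and a symmetrization method for multiple graphs. {\em Combin. Probab. Comput.}, 26, 2017. arXiv:1411.0771.

\bibitem{GM} A. Gir\~ao and D. Munh\'a Correia. A note on unavoidable patterns in locally dense colourings. arXiv:2211.01862.

\bibitem{GN} A. Gir\~ao and B. Narayanan. Tur\'an theorems for unavoidable patterns. {\em Math. Proc. Cambridge Philos. Soc.}, 172, 2022. arXiv:1907.00964.

\bibitem{KM} N. Kam\v{c}ev and A. M\"uyesser. Unavoidable patterns in locally balanced colourings. arXiv:2209.06807.

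\bibitem{LMT} A. Lamaison, A. M\"uyesser, and M. Tait. On a colored Tur\'an problem of Diwan and Mubayi. arXiv:2010.02953.

\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. {\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{MT} A. M\"uyesser and M. Tait. Tur\'an- and Ramsey-type results for unavoidable subgraphs. {\em J. Graph Theory}, 101(4):597--622, 2022. arXiv:2004.07147.
\end{thebibliography}

\end{document}
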